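\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Hypercontractivity and the HLS inequality]{Hypercontractivity and the off-diagonal \\ Hardy--Littlewood--Sobolev inequality \\ on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $p,q>1$ for which constant functions optimize the HLS inequality on $\Sph^N$ with kernel $|\xi-\eta|^{-\lambda}$, $0<\lambda<N$. They are those with $(p-1)(q-1)\geq \lambda^2/(2N-\lambda)^2$. Lieb's conformally invariant inequality is the point $p=q$ on the boundary of this region, and at every other point the constants are the only optimizers. We also prove the reverse inequality for $p,q<1$ in its optimal range. The main tool is an identity of Pohozaev type for the Euler--Lagrange system.
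\end{abstract}

\maketitle

\section{Introduction}

The sharp constant in the Hardy--Littlewood--Sobolev (HLS) inequality on $\R^N$ is known explicitly when both functions are measured in the same $L^p$ norm. In that case the inequality is conformally invariant and can be moved to the sphere, where the constant functions are optimizers. On the sphere one can ask for which \emph{other} pairs of exponents the constants remain optimal. We answer this question in every dimension and for every power of the kernel. The answer is the same as in Nelson's theorem on Gaussian measures: the constants are global optimizers as soon as they pass the second variation test. Thus the diagonal HLS inequality is one member of a family of sharp inequalities with $p\neq q$, all having the same constant.

\subsection{Hypercontractivity}

Let $S$ be an operator on a probability space with a symmetric, non-negative kernel and with $S1=1$, and let $\rho$ be its largest eigenvalue on functions of mean zero. One calls $S$ \textbf{hypercontractive} if
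\begin{equation}\label{eq:hyper}
|\langle f,Sg\rangle|\leq \|f\|_p\,\|g\|_q
\end{equation}
for some $p,q>1$ with $1/p+1/q>1$. An expansion around $f=g=1$ shows that \eqref{eq:hyper} requires
\begin{equation}\label{eq:nelson}
(p-1)(q-1)\geq\rho^2 \,.
\end{equation}
Nelson \cite{Ne} proved that \eqref{eq:nelson} is also sufficient for the Mehler operator, whose eigenvalues are $\rho^k$. Borell \cite{Bo} found a reverse inequality for $p,q<1$.

On $\Sph^N$, condition \eqref{eq:nelson} is sufficient for the heat semigroup, by work of Mueller and Weissler \cite{MuWe}, and for the Poisson kernel of the ball, by work of Beckner \cite{Be1}. Sufficiency is not automatic. Frank and Ivanisvili \cite{FrIv} showed that it holds for $e^{-t\sqrt{-\Delta}}$ if $N\leq 3$ and fails in high dimensions. All these operators form semigroups, so that Gross's theorem \cite{Gr} reduces \eqref{eq:hyper} to a logarithmic Sobolev inequality. The operators considered below do not.

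\subsection{The HLS inequality}

Throughout, $N\geq 1$ and $0<\lambda<N$, and we put
$$
\rho:=\frac{\lambda}{2N-\lambda}\in(0,1)\,,\qquad p_*:=1+\rho=\frac{2N}{2N-\lambda}\,.
$$
Unless indicated otherwise, norms and inner products refer to the uniform probability measure $\sigma$ on $\Sph^N\subset\R^{N+1}$. Let
$$
Kg(\xi):=\frac1{c_{N,\lambda}}\int_{\Sph^N}\frac{g(\eta)}{|\xi-\eta|^\lambda}\,d\sigma(\eta)\,,
\qquad
c_{N,\lambda}:=2^{-\lambda}\,\frac{\Gamma(N)\,\Gamma((N-\lambda)/2)}{\Gamma(N/2)\,\Gamma(N-\lambda/2)}\,,
$$
so that $K1=1$. On spherical harmonics of degree $k$ this operator has the eigenvalue
\begin{equation}\label{eq:ev}
\gamma_k(\rho)=\prod_{j=0}^{k-1}\frac{\lambda/2+j}{N-\lambda/2+j}=\prod_{j=0}^{k-1}\frac{j+(N+j)\rho}{N+j+j\rho}\,;
\end{equation}
see \cite{Be2} or \cite[Cor.~4.3]{FrLi3}. In particular $\gamma_1=\rho$. For $k\geq2$ one has $\gamma_k>\rho^k$, and $\gamma_k$ decays only like $k^{-(N-\lambda)}$. If $N\to\infty$ with $\rho$ and $k$ fixed, then $\gamma_k\to\rho^k$.

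Lieb's theorem \cite{Li}, in its spherical form \cite[Thm.~2.2]{FrLi3}, states that
\begin{equation}\label{eq:lieb}
|\langle f,Kg\rangle|\leq\|f\|_{p_*}\|g\|_{p_*}\,.
\end{equation}
Non-zero $f$ and $g$ give equality if and only if both are multiples of $(1-\zeta\cdot\xi)^{-N/p_*}$ with a common $\zeta\in\R^{N+1}$, $|\zeta|<1$. Further proofs are due to Carlen and Loss \cite{CaLo} and to Frank and Lieb, first by reflection positivity for $\lambda\geq N-2$ \cite{FrLi1,FrLi2} and then for all $\lambda$ \cite{FrLi3}. They all use conformal invariance, which is lost when $p\neq q$.

For $p\neq q$, H\"older's inequality and Riesz--Thorin interpolation extend \eqref{eq:lieb} to the quadrilateral in the $(1/p,1/q)$-plane with vertices $(0,0)$, $(1,0)$, $(0,1)$ and $(1/p_*,1/p_*)$. The hyperbola $(p-1)(q-1)=\rho^2$ lies outside this quadrilateral, except at the last three vertices. Beckner \cite{Be1,Be2} obtained sharp subcritical inequalities from \eqref{eq:lieb} by comparing eigenvalues, and Dolbeault and Zhang \cite{DoZh} extended them to fractional operators. We borrow this device for $p,q<2$. It is a Hilbert space argument and stops when one exponent exceeds $2$; our main work concerns that range.

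The off-diagonal inequality on $\R^N$ without weights, where $1/p+1/q+\lambda/N=2$, is a different problem. Optimizers exist \cite{Li}, and Lu \cite{Lu} recently proved their uniqueness for $\lambda\leq N-2$, but the constant is not known explicitly, and we do not compute it. That line of exponents is tangent to our hyperbola at $p=q=p_*$.

\section{Main results}

The first theorem says that \eqref{eq:nelson} is sufficient for $K$.

\begin{theorem}[\textbf{Off-diagonal HLS inequality}]\label{main}
Let $N\geq1$, $0<\lambda<N$ and $1<p,q<\infty$. The inequality
\begin{equation}\label{eq:main}
\left|\iint_{\Sph^N\times\Sph^N}\frac{\overline{f(\xi)}\,g(\eta)}{|\xi-\eta|^\lambda}\,d\sigma(\xi)\,d\sigma(\eta)\right|\leq c_{N,\lambda}\,\|f\|_p\,\|g\|_q
\end{equation}
holds for all $f\in L^p(\Sph^N)$ and $g\in L^q(\Sph^N)$ if and only if
\begin{equation}\label{eq:cond}
(p-1)(q-1)\geq\left(\frac{\lambda}{2N-\lambda}\right)^2 .
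\end{equation}
If \eqref{eq:cond} holds and $(p,q)\neq(p_*,p_*)$, then non-zero $f$ and $g$ give equality in \eqref{eq:main} if and only if both are constant.
\end{theorem}

For example, if $N\geq3$ and $\lambda=N-2$, then $K^{-1}=1-\frac4{N(N-2)}\Delta$. Hence, for $1<q,m<\infty$, the Sobolev inequality
$$
\|u\|_m\leq\Big\|u-\tfrac{4}{N(N-2)}\Delta u\Big\|_q
$$
holds for all smooth $u$ exactly when $m-1\leq\big(\frac{N+2}{N-2}\big)^2(q-1)$.

To compare with \cite[Thm.~2.1]{FrLi2} we rewrite the theorem on $\R^N$. Let
$$
\mathcal H_{N,\lambda}:=\pi^{\lambda/2}\,\frac{\Gamma((N-\lambda)/2)}{\Gamma(N-\lambda/2)}\left(\frac{\Gamma(N)}{\Gamma(N/2)}\right)^{1-\lambda/N},
\qquad
h(x):=\frac{\pi^{-N/2}\,\Gamma(N)}{\Gamma(N/2)\,(1+|x|^2)^{N}}\,.
$$

\begin{corollary}[\textbf{Euclidean form}]\label{euclid}
Let $1<p,q<\infty$. The inequality
$$
\left|\iint_{\R^N\times\R^N}\frac{\overline{F(x)}\,G(y)}{|x-y|^\lambda}\,dx\,dy\right|
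\leq\mathcal H_{N,\lambda}\,\big\|h^{\frac1p-\frac1{p_*}}F\big\|_{L^p(\R^N)}\big\|h^{\frac1q-\frac1{p_*}}G\big\|_{L^q(\R^N)}
$$
holds for all $F,G$ with finite norms if and only if \eqref{eq:cond} holds. In that case, if $(p,q)\neq(p_*,p_*)$, non-zero $F$ and $G$ give equality if and only if both are multiples of $(1+|x|^2)^{-(2N-\lambda)/2}$.
\end{corollary}

For $p=q=p_*$ the weights disappear and this is the usual sharp HLS inequality.

\begin{proof}
The stereographic projection $\mathcal S:\R^N\to\Sph^N$ carries $h\,dx$ to $\sigma$, and
$$
|\mathcal Sx-\mathcal Sy|^{2N}=|\Sph^N|^2\,h(x)\,h(y)\,|x-y|^{2N}\,.
$$
If $F=h^{1/p_*}f\circ\mathcal S$ and $G=h^{1/p_*}g\circ\mathcal S$, the two norms equal $\|f\|_p$ and $\|g\|_q$. The double integral equals $|\Sph^N|^{\lambda/N}c_{N,\lambda}\langle f,Kg\rangle=\mathcal H_{N,\lambda}\langle f,Kg\rangle$.
\end{proof}

There is also a counterpart of Borell's inequality. For $f\geq0$ and $p<1$ we keep the notation $\|f\|_p=(\int f^p\,d\sigma)^{1/p}$, with $\|f\|_0=\exp\int\log f\,d\sigma$.

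\begin{theorem}[\textbf{Reverse inequality}]\label{mainrev}
Let $N\geq1$, $0<\lambda<N$ and $-\infty<p,q<1$. The inequality
\begin{equation}\label{eq:rev}
\iint_{\Sph^N\times\Sph^N}\frac{f(\xi)\,g(\eta)}{|\xi-\eta|^\lambda}\,d\sigma(\xi)\,d\sigma(\eta)\geq c_{N,\lambda}\,\|f\|_p\,\|g\|_q
\end{equation}
holds for all non-negative $f,g\in L^1(\Sph^N)$ if and only if \eqref{eq:cond} holds. In that case non-zero $f$ and $g$ give equality if and only if both are constant.
\end{theorem}

The far end of the hyperbola in Theorem \ref{main} yields a logarithmic inequality. The passage to this limit is standard; see \cite{AhGa}.

\begin{corollary}[\textbf{Contraction of entropy}]\label{entropy}
If $g\geq0$ and $\int g\,d\sigma=1$, then
$$
\int_{\Sph^N}Kg\,\log Kg\,d\sigma\leq\left(\frac{\lambda}{2N-\lambda}\right)^2\int_{\Sph^N}g\log g\,d\sigma\,,
$$
and the constant is sharp.
\end{corollary}

\begin{proof}
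By Theorem \ref{main} and duality, $\|Kg\|_{1+t}\leq\|g\|_{1+\rho^2t}$ for $t>0$. Both sides equal $1$ at $t=0$, and for bounded $g$ we may compare the derivatives there. Truncation and Fatou's lemma give the general case. The functions $g=1+\epsilon\xi_{N+1}$, $\epsilon\to0$, show sharpness.
\end{proof}

\subsection*{Outline of the proofs of Theorems \ref{main} and \ref{mainrev}}

It is enough to work on the hyperbola $(p-1)(q-1)=\rho^2$. We use two arguments, which cover complementary parts of it. For $1<p,q<2$ we apply \eqref{eq:lieb} to $f$ and to $g$ separately, with two \emph{different} values of $\lambda$, and combine the results by the Schwarz inequality. This rests on the following property of the eigenvalues \eqref{eq:ev}.

\begin{lemma}[\textbf{Logarithmic convexity}]\label{convex}
Let $\rho_1,\rho_2\in(0,1)$ with $\rho_1\neq\rho_2$. Then
$$
\gamma_k(\sqrt{\rho_1\rho_2})\leq\sqrt{\gamma_k(\rho_1)\,\gamma_k(\rho_2)}\,,
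$$
with equality for $k=0,1$ and strict inequality for $k\geq2$.
\end{lemma}

\begin{proof}
For $t<0$ one has $j+(N+j)e^t<N+j+je^t$. Therefore
$$
\frac{d^2}{dt^2}\log\frac{j+(N+j)e^t}{N+j+je^t}=\frac{j(N+j)e^t}{(j+(N+j)e^t)^2}-\frac{j(N+j)e^t}{(N+j+je^t)^2}
$$
vanishes for $j=0$ and is positive for $j\geq1$.
\end{proof}

When one exponent is at least $2$, and for the reverse inequality, we study the Euler--Lagrange equations. A function on $\Sph^N$ is called \emph{zonal} if it depends only on $z:=\xi_{N+1}$. Monotonicity of a zonal function always refers to $z$.

\begin{theorem}[\textbf{Rigidity of monotone solutions}]\label{rigid}
Let $A,B>0$. Let $u,v$ be zonal functions, bounded above and below by positive constants, such that
\begin{equation}\label{eq:system}
u=Kg\,,\qquad v=Kf\,,\qquad\text{where}\quad f=A\,u^r\,,\quad g=B\,v^s\,.
\end{equation}
Assume that $v$ is non-decreasing and that one of the following holds:
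\begin{itemize}
\item[(a)] $0<r\leq1<s$ and $u$ is non-decreasing;
\item[(b)] $r,s<0$ and $u$ is non-increasing.
\end{itemize}
If $\rho^2rs\leq1$, then $u$ and $v$ are constant.
\end{theorem}

This is proved in Section \ref{sec:rigid}. Monotone optimizers are supplied by the rearrangement inequality of Baernstein and Taylor \cite{BaTa}; see also \cite[Ch.~7]{Ba}. For $f\geq0$, let $f^*$ be the non-decreasing zonal function equimeasurable with $f$, and let $f_*(\xi):=f^*(-\xi)$. Their theorem says that $\iint f(\xi)\,k(\xi\cdot\eta)\,g(\eta)\,d\sigma\,d\sigma$ does not decrease when $f,g\geq0$ are replaced by $f^*,g^*$, provided $k\geq0$ is non-decreasing. Hence, for non-negative $f,g\in L^1$,
\begin{equation}\label{eq:rearr}
\langle f^*,Kg_*\rangle\leq\langle f,Kg\rangle\leq\langle f^*,Kg^*\rangle\,.
\end{equation}
The left inequality follows from the right one, applied to $M-\min\{g,M\}$, by using $K1=1$ and letting $M\to\infty$.

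In what follows,
$$
r:=\frac1{p-1}\,,\qquad s:=\frac1{q-1}\,,\qquad p':=1+r\,,\qquad q':=1+s\,.
$$
On the hyperbola we have $\rho^2rs=1$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Necessity.} Let $f=1+\epsilon z$ and $g=1+\epsilon bz$ with $b\in\R$. Since $Kz=\rho z$, for all real $p,q$ we have
\begin{equation}\label{eq:second}
\|f\|_p\|g\|_q-\langle f,Kg\rangle=\frac{\epsilon^2\|z\|_2^2}{2}\Big((p-1)-2\rho b+(q-1)b^2\Big)+O(\epsilon^3)\,.
\end{equation}
The quadratic polynomial in $b$ changes sign unless \eqref{eq:cond} holds.

\emph{Step 2. Reductions.} The kernel of $K$ is strictly positive. Hence $|\langle f,Kg\rangle|\leq\langle|f|,K|g|\rangle$, and if $|f|$ and $|g|$ are positive constants, then equality forces $f$ and $g$ to be constant. We may thus assume that $f,g\geq0$ and that neither vanishes identically.

If the inequality in \eqref{eq:cond} is strict, we choose $(\tilde p,\tilde q)$ on the hyperbola with $1<\tilde p<p$ and $1<\tilde q<q$. We have $\|f\|_{\tilde p}\leq\|f\|_p$ with equality only for constant $f$, and likewise for $g$. So both assertions for $(p,q)$ follow from the inequality for $(\tilde p,\tilde q)$. The case $p=q=p_*$ is \eqref{eq:lieb}. From now on, therefore, $(p-1)(q-1)=\rho^2$ and $p>q$.

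\emph{Step 3. The case $p<2$.} Let $\rho_1:=p-1$ and $\rho_2:=q-1$. These numbers lie in $(0,1)$ and satisfy $\sqrt{\rho_1\rho_2}=\rho$. Denote by $\Pi_k$ the projection onto spherical harmonics of degree $k$. Inequality \eqref{eq:lieb}, with $\lambda$ replaced by $2N\rho_i/(1+\rho_i)\in(0,N)$, reads
\begin{equation}\label{eq:twolieb}
\sum_{k\geq0}\gamma_k(\rho_1)\|\Pi_kf\|_2^2\leq\|f\|_p^2\,,\qquad
\sum_{k\geq0}\gamma_k(\rho_2)\|\Pi_kg\|_2^2\leq\|g\|_q^2\,.
\end{equation}
By Lemma \ref{convex} and the Schwarz inequality,
\begin{align*}
\langle f,Kg\rangle&=\sum_{k\geq0}\gamma_k(\rho)\,\langle\Pi_kf,\Pi_kg\rangle\\
&\leq\sum_{k\geq0}\sqrt{\gamma_k(\rho_1)}\,\|\Pi_kf\|_2\ \sqrt{\gamma_k(\rho_2)}\,\|\Pi_kg\|_2\leq\|f\|_p\|g\|_q\,.
\end{align*}
These formulas hold first for $f,g\in L^2$, and then by density for $f\in L^p$ and $g\in L^q$.

Suppose that equality holds. The strictness in Lemma \ref{convex} gives $\|\Pi_kf\|_2\|\Pi_kg\|_2=0$ for $k\geq2$. Moreover, the two sequences to which the Schwarz inequality was applied are proportional, with a non-zero factor. Thus $\Pi_kf=\Pi_kg=0$ for $k\geq2$, that is, $f$ and $g$ are affine functions of $\xi$. Equality also holds in \eqref{eq:twolieb}, so $f$ is a multiple of $(1-\zeta\cdot\xi)^{-N/p}$ for some $|\zeta|<1$. Such a function is affine only if $\zeta=0$. The same argument applies to $g$.

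\emph{Step 4. The case $p\geq2$.} Now $0<r\leq1<s$. Since $p\neq q$, we have $pq>(1+\rho)^2$. Hence the number
$$
\frac1\ell:=\frac1{p'}+\frac1{q'}=1-\frac{1-\rho^2}{pq}
$$
lies strictly between $2\rho/(1+\rho)=\lambda/N$ and $1$, and so $|\xi-\cdot|^{-\lambda}\in L^\ell$. By Young's inequality, an operator with kernel $k(\xi\cdot\eta)$ maps $L^q$ to $L^{p'}$ with norm at most $\|k(\xi\cdot{}\,)\|_\ell$. Approximating the kernel of $K$ in $L^\ell$ by polynomials in $\xi\cdot\eta$, we see that $K:L^q\to L^{p'}$ is compact. Therefore
$$
\Lambda:=\sup\left\{\langle f,Kg\rangle:\ f,g\geq0\,,\ \|f\|_p=\|g\|_q=1\right\}
$$
is finite and attained. Because $\ell<N/\lambda$ is a strict inequality, Young's inequality also gives a $\chi>1$ such that $K$ maps $L^q$ to $L^{\chi p'}$ and $L^p$ to $L^{\chi q'}$.

We must show that every maximizing pair $(f,g)$ is constant; this implies $\Lambda=1$. By \eqref{eq:rearr}, the pair $(f^*,g^*)$ is maximizing too, and $f$ is constant if $f^*$ is. So we may assume that $f$ and $g$ are zonal and non-decreasing. Put $u:=Kg$ and $v:=Kf$. The equality case of H\"older's inequality gives $u=\Lambda f^{p-1}$ and $v=\Lambda g^{q-1}$. Hence \eqref{eq:system} holds, and $u$ and $v$ are zonal and non-decreasing. They are bounded below by a positive constant because the kernel is.

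They are also bounded above. Indeed, suppose that $f\in L^{tp}$ and $g\in L^{tq}$ for some $t\geq1$. Jensen's inequality gives $u^t\leq K(g^t)\in L^{\chi p'}$ and $v^t\leq K(f^t)\in L^{\chi q'}$. By \eqref{eq:system} this means that $f\in L^{\chi tp}$ and $g\in L^{\chi tq}$. Iterating from $t=1$, we find that $f,g\in L^m$ for all $m<\infty$, and so $u,v\in L^\infty$. Case (a) of Theorem \ref{rigid} now shows that $u$ and $v$, and hence $f$ and $g$, are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrev}]
Necessity follows from \eqref{eq:second}. For the converse we may assume that $\|f\|_p\|g\|_q>0$, since otherwise the inequality is strict for non-zero $f,g$. As in Step 2 above, now with $p<\tilde p<1$ and $q<\tilde q<1$, it suffices to work on the hyperbola. Since $\rho<1$, we may assume by symmetry that $0<q<1$. Note that $r,s<0$ and $p',q'<1$.

We use the reverse H\"older inequality in the following form. If $u\in L^1$ is bounded below by a positive constant and $f\geq0$ has $\|f\|_p=1$, then
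\begin{equation}\label{eq:revholder}
\int_{\Sph^N}fu\,d\sigma\geq\|u\|_{p'}\,,\quad\text{with equality if and only if}\ f=\left(u/\|u\|_{p'}\right)^r.
\end{equation}
The last function is bounded and has $\|f\|_p=1$. (For $p=p'=0$ this is Jensen's inequality.) Let
$$
\Lambda:=\inf\left\{\langle f,Kg\rangle:\ 0\leq f,g\in L^1\,,\ \|f\|_p=\|g\|_q=1\right\}\leq1\,.
$$

We first show that $\Lambda$ is attained. By \eqref{eq:rearr} there is a minimizing sequence $(f_j,g_j)$ with $g_j$ zonal and non-increasing. The kernel of $K$ is bounded below by some $c>0$, and $\|f_j\|_1,\|g_j\|_1\geq1$. Thus $Kg_j\geq c$, and $(g_j)$ is bounded in $L^1$. By Helly's theorem a subsequence converges almost everywhere to some $g\in L^1$. The functions $g_j^q$ are bounded in $L^{1/q}$, hence uniformly integrable, and so $\|g\|_q=1$.

Fatou's lemma gives $Kg\leq\liminf Kg_j$ pointwise. We apply it once more, to the function $(x^{p'}-1)/p'$ (or $\log x$ if $p'=0$), which is increasing and bounded below on $[c,\infty)$. Together with \eqref{eq:revholder} this yields
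$$
\|Kg\|_{p'}\leq\liminf_{j\to\infty}\|Kg_j\|_{p'}\leq\Lambda\,.
$$
Hence $g$ and $f:=(Kg/\|Kg\|_{p'})^r$ form a minimizing pair.

Now let $(f,g)$ be any minimizing pair. To prove that it is constant we may, by \eqref{eq:rearr}, replace it with $(f^*,g_*)$. The functions $u:=Kg$ and $v:=Kf$ are integrable and at least $c$. By minimality and \eqref{eq:revholder}, applied in each of the two variables, they satisfy \eqref{eq:system}. Since $r,s<0$, the functions $f$ and $g$ are bounded, and then so are $u$ and $v$. Moreover, $u$ is non-increasing and $v$ is non-decreasing. By case (b) of Theorem \ref{rigid}, all four functions are constant, and $\Lambda=1$.
\end{proof}

\section{Rigidity of monotone solutions}\label{sec:rigid}

It remains to prove Theorem \ref{rigid}. In Subsection \ref{sec:repr} we introduce an antisymmetric form $T$ and derive a representation formula which determines its sign. In Subsection \ref{sec:ident} we relate $T$ to the operator $K$, and in Subsection \ref{sec:end} we combine the two results. All functions in this section are real and zonal, and a prime on a function denotes $d/dz$.

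\subsection{An antisymmetric form}\label{sec:repr}

Let $e_k$ be the zonal spherical harmonic of degree $k$ with $\|e_k\|_2=1$ and positive leading coefficient. It is a multiple of a Gegenbauer polynomial in $z$ (of a Chebyshev polynomial if $N=1$), and
$$
-\Delta e_k=\mu_ke_k\,,\qquad\mu_k=k(k+N-1)\,,\qquad ze_k=b_ke_{k+1}+b_{k-1}e_{k-1}\,,
$$
where $b_{-1}=0$ and $0<b_k\leq1$ for $k\geq0$. We write $\phi_k:=\langle e_k,\phi\rangle$. For $\phi,\psi\in H^1(\Sph^N)$ we define
$$
W_k[\phi,\psi]:=b_k\left(\phi_k\psi_{k+1}-\phi_{k+1}\psi_k\right),\qquad
T[\phi,\psi]:=\sum_{k\geq1}\frac{k(N+k)}{N+2k}\,W_k[\phi,\psi]\,.
$$
Note that $\sum_kk^2|W_k[\phi,\psi]|<\infty$.

Let $\nu$ be the measure on $(-1,1)$ obtained as the image of $(1-z^2)\,d\sigma$. Since $\nabla\phi\cdot\nabla\psi=(1-z^2)\phi'\psi'$, the polynomials $\tilde e_k:=e_k'/\sqrt{\mu_k}$, $k\geq1$, form an orthonormal basis of $L^2(\nu)$. A zonal function $\phi\in H^1$ is locally absolutely continuous in $z\in(-1,1)$, and $\phi'=\sum_{k\geq1}\sqrt{\mu_k}\,\phi_k\tilde e_k$ in $L^2(\nu)$.

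The density of $\nu$ is a multiple of $(1-z^2)^{N/2}$. Hence $\tilde e_k$ is a zonal harmonic of degree $k-1$ on $\Sph^{N+2}$. For $0<t<1$ the kernel
$$
P_t(z,w):=\sum_{k\geq1}t^{k-1}\,\tilde e_k(z)\,\tilde e_k(w)
$$
is therefore a positive multiple of the Poisson kernel $(1-t^2)|t\xi-\eta|^{-N-3}$ of the unit ball in $\R^{N+3}$, averaged over those $\xi,\eta\in\Sph^{N+2}$ whose last coordinates are $z$ and $w$. In particular, it is symmetric, bounded and \emph{strictly positive}.

\begin{lemma}[\textbf{Representation formula}]\label{repr}
For zonal $\phi,\psi\in H^1(\Sph^N)$,
\begin{equation}\label{eq:repr}
T[\phi,\psi]=\frac14\int_0^1\frac{t^{N/2}}{1-t}\,R_t[\phi,\psi]\,dt\,,
\end{equation}
where
$$
R_t[\phi,\psi]:=\iint(w-z)\big(\phi'(z)\psi'(w)-\phi'(w)\psi'(z)\big)\,P_t(z,w)\,d\nu(z)\,d\nu(w)\,.
$$
\end{lemma}

\begin{proof}
From $2\nabla e_j\cdot\nabla e_k=\Delta(e_je_k)+(\mu_j+\mu_k)e_je_k$ and $-\Delta z=Nz$ we obtain
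$$
\int z\,e_j'\,e_k'\,d\nu=\frac{\mu_j+\mu_k-N}2\int z\,e_j\,e_k\,d\sigma\,.
$$
This vanishes unless $|j-k|=1$, and for $j=k+1$ it equals $k(N+k)b_k$. Denote by $P_t$ also the operator on $L^2(\nu)$ with the above kernel, so that $P_te_k'=t^{k-1}e_k'$. Then
\begin{align*}
\int(P_t\phi')\,z\,\psi'\,d\nu&=\sum_{k\geq1}k(N+k)\,b_k\left(t^{k-1}\phi_k\psi_{k+1}+t^k\phi_{k+1}\psi_k\right),\\
\int\phi'\,z\,(P_t\psi')\,d\nu&=\sum_{k\geq1}k(N+k)\,b_k\left(t^{k}\phi_k\psi_{k+1}+t^{k-1}\phi_{k+1}\psi_k\right).
\end{align*}
By the symmetry of the kernel, $R_t[\phi,\psi]$ is twice the difference of the left sides. Thus
$$
R_t[\phi,\psi]=2(1-t)\sum_{k\geq1}t^{k-1}\,k(N+k)\,W_k[\phi,\psi]\,.
$$
Formula \eqref{eq:repr} follows from $\int_0^1t^{N/2+k-1}\,dt=2/(N+2k)$.
\end{proof}

We shall apply the lemma when $\phi\in H^1$ is bounded and monotone and $\psi=\Phi(\phi)$, with $\Phi$ smooth on a closed interval containing the range of $\phi$. The factor in front of $P_t$ in $R_t[\phi,\psi]$ is then
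$$
\phi'(z)\,\phi'(w)\,(w-z)\,\big(\Phi'(\phi(w))-\Phi'(\phi(z))\big)\,,
$$
and $\phi'(z)\phi'(w)\geq0$. This has two consequences.
\begin{itemize}
\item[(i)] If $\phi$ is non-decreasing and $\Phi$ is concave, or if $\phi$ is non-increasing and $\Phi$ is convex, then $T[\phi,\Phi(\phi)]\leq0$.
\item[(ii)] If $\phi$ is non-decreasing and not constant and $\Phi''>0$, then $T[\phi,\Phi(\phi)]>0$.
\end{itemize}
For the strictness in (ii), observe that the set $\{\phi'>0\}$ has positive measure and that $\phi(z)<\phi(w)$ whenever $z<w$ belong to it.

\subsection{An identity of Pohozaev type}\label{sec:ident}

For zonal $\phi,\psi\in H^1(\Sph^N)$ let
$$
D[\phi,\psi]:=\int_{\Sph^N}\phi\,\nabla z\cdot\nabla\psi\,d\sigma=\int_{-1}^1\phi\,\psi'\,d\nu\,.
$$
From $2\nabla z\cdot\nabla e_k=\Delta(ze_k)+(N+\mu_k)ze_k$ we get $2D[e_j,e_k]=(N+\mu_k-\mu_j)\int ze_je_k\,d\sigma$. Since $\mu_{k+1}-\mu_k=N+2k$, it follows that
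\begin{equation}\label{eq:D}
D[\phi,\psi]=\sum_{k\geq0}b_k\big((N+k)\,\phi_k\psi_{k+1}-k\,\phi_{k+1}\psi_k\big)\,.
\end{equation}

\begin{lemma}[\textbf{Commutator identities}]\label{ident}
Let $f,g\in H^1(\Sph^N)$ be zonal and put $u:=Kg$ and $v:=Kf$. Then
\begin{equation}\label{eq:ident}
D[f,u]-\rho\,D[v,g]\ =\ \rho\,D[u,f]-D[g,v]\ =\ (1-\rho)\big(T[v,g]+T[f,u]\big)\,.
\end{equation}
\end{lemma}

The first equality is the infinitesimal form of conformal invariance. For solutions of \eqref{eq:system} it is an identity of Kazdan--Warner type \cite{KaWa}, namely $(1-\rho r)D[f,u]=(\rho s-1)D[g,v]$. It excludes non-constant increasing solutions when $0<r,s<1/\rho$, but not when $0<r<1/\rho<s$. What we need in addition is the second equality. The proof uses only the recursion for $\gamma_k$, whose relation to conformal invariance is well known; see \cite{BrOlOr}.

\begin{proof}
Let $a:=\lambda/2$ and $n:=N-a$, so that $\rho=a/n$. By \eqref{eq:ev} there are numbers $t_k$ with
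$$
\gamma_k=(n+k)\,t_k\,,\qquad\gamma_{k+1}=(a+k)\,t_k\,.
$$
Put $x_k:=t_kb_kf_kg_{k+1}$ and $y_k:=t_kb_kf_{k+1}g_k$. Since $u_k=\gamma_kg_k$ and $v_k=\gamma_kf_k$, formula \eqref{eq:D} gives
\begin{align*}
D[f,u]&=\sum_{k\geq0}\big((N+k)(a+k)\,x_k-k(n+k)\,y_k\big)\,,\\
D[v,g]&=\sum_{k\geq0}\big((N+k)(n+k)\,x_k-k(a+k)\,y_k\big)\,.
\end{align*}
We have $n(a+k)-a(n+k)=(n-a)k$ and $n(n+k)-a(a+k)=(n-a)(N+k)$. Therefore
\begin{equation}\label{eq:half}
D[f,u]-\rho\,D[v,g]=(1-\rho)\sum_{k\geq1}k(N+k)\,(x_k-y_k)\,.
\end{equation}
On the other hand,
$$
W_k[v,g]=(n+k)\,x_k-(a+k)\,y_k\,,\qquad W_k[f,u]=(a+k)\,x_k-(n+k)\,y_k\,,
$$
and the sum of these two expressions is $(N+2k)(x_k-y_k)$. Hence the series in \eqref{eq:half} equals $T[v,g]+T[f,u]$. Finally, interchanging $f$ and $g$ interchanges $x_k$ and $y_k$. This changes the sign of the right side of \eqref{eq:half} and turns the left side into $D[g,v]-\rho D[u,f]$.
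\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{sec:end}

We first check that $u,v,f,g\in H^1(\Sph^N)$. Since $\gamma_k=O(k^{-(N-\lambda)})$, the operator $K$ maps $H^\tau$ to $H^{\tau+N-\lambda}$. The powers in \eqref{eq:system} are Lipschitz functions on the ranges of $u$ and $v$, and composition with a Lipschitz function preserves $H^\tau(\Sph^N)$ for $0\leq\tau\leq1$. Starting from $f,g\in L^2$, we reach $H^1$ in finitely many steps.

By the chain rule, $D[u,f]=r\,D[f,u]$ and $D[v,g]=s\,D[g,v]$. With $\mathcal T:=T[v,g]-T[u,f]$, Lemma \ref{ident} becomes
$$
D[f,u]-\rho s\,D[g,v]=(1-\rho)\,\mathcal T\,,\qquad\rho r\,D[f,u]-D[g,v]=(1-\rho)\,\mathcal T\,.
$$
Subtracting $\rho r$ times the first equation from the second, we arrive at
\begin{equation}\label{eq:key}
\left(\rho^2rs-1\right)D[g,v]=(1-\rho)\,(1-\rho r)\,\big(T[v,g]-T[u,f]\big)\,.
\end{equation}

Suppose that $v$ is not constant. Then $D[g,v]=\int g\,v'\,d\nu>0$. In both cases (a) and (b) the function $x\mapsto Bx^s$ has a positive second derivative, so $T[v,g]>0$ by (ii). The function $x\mapsto Ax^r$ is concave in case (a), where $u$ is non-decreasing, and convex in case (b), where $u$ is non-increasing. So $T[u,f]\leq0$ by (i). Finally, $1-\rho r>0$ because $r\leq1$.

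The right side of \eqref{eq:key} is thus positive, which contradicts $\rho^2rs\leq1$. Hence $v$ is constant, and so is $u=K(Bv^s)$. \qed

\begin{thebibliography}{BrOlOr}

\bibitem[AhGa]{AhGa} R. Ahlswede, P. G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}. Ann. Probab. \textbf{4} (1976), 925--939.

\bibitem[Ba]{Ba} A. Baernstein II, \emph{Symmetrization in analysis}. Cambridge University Press, Cambridge, 2019.

\bibitem[BaTa]{BaTa} A. Baernstein II, B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}. Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem[Be1]{Be1} W. Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}. Proc. Natl. Acad. Sci. USA \textbf{89} (1992), 4816--4819.

\bibitem[Be2]{Be2} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}. Ann. of Math. \textbf{138} (1993), 213--242.

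\bibitem[Bo]{Bo} C. Borell, \emph{Positivity improving operators and hypercontractivity}. Math. Z. \textbf{180} (1982), 225--234.

\bibitem[BrOlOr]{BrOlOr} T. Branson, G. \'Olafsson, B. \O rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}. J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem[CaLo]{CaLo} E. A. Carlen, M. Loss, \emph{Extremals of functionals with competing symmetries}. J. Funct. Anal. \textbf{88} (1990), 437--456.

\bibitem[DoZh]{DoZh} J. Dolbeault, A. Zhang, \emph{Optimal functional inequalities for fractional operators on the sphere and applications}. Adv. Nonlinear Stud. \textbf{16} (2016), 863--880.

\bibitem[FrIv]{FrIv} R. L. Frank, P. Ivanisvili, \emph{Hypercontractivity of the semigroup of the fractional Laplacian on the $n$-sphere}. J. Funct. Anal. \textbf{281} (2021), 109145.

\bibitem[FrLi1]{FrLi1} R. L. Frank, E. H. Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}. Calc. Var. Partial Differential Equations \textbf{39} (2010), 85--99.

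\bibitem[FrLi2]{FrLi2} R. L. Frank, E. H. Lieb, \emph{Spherical reflection positivity and the Hardy--Littlewood--Sobolev inequality}. arXiv:1003.5248.

\bibitem[FrLi3]{FrLi3} R. L. Frank, E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}. arXiv:1010.5821.

\bibitem[Gr]{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}. Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[KaWa]{KaWa} J. L. Kazdan, F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}. Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem[Li]{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}. Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem[Lu]{Lu} H. Lu, \emph{Uniqueness of extremizers and convergence of the Euler--Lagrange iteration for the critical Hardy--Littlewood--Sobolev inequality}. arXiv:2611.08222.

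\bibitem[MuWe]{MuWe} C. E. Mueller, F. B. Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}. J. Funct. Anal. \textbf{48} (1982), 252--283.

\bibitem[Ne]{Ne} E. Nelson, \emph{The free Markoff field}. J. Funct. Anal. \textbf{12} (1973), 211--227.

\end{thebibliography}

\end{document}
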